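\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\newcommand{\Cla}{C^{\rm la}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Fbar}{\overline{\mathcal{F}}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\NNbar}{\overline{\mathbb{N}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spm}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

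\title[Eigenvarieties from parabolic Jacquet modules]{A direct construction of eigenvarieties from parabolic Jacquet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Hill and Loeffler which attaches an eigenvariety to the completed cohomology of a reductive group and an arbitrary parabolic subgroup at $p$. We show that a family of finite slope eigenvectors is determined by finitely many Taylor coefficients, subject to linear equations. The existence of the eigenvariety, its points and its dimension can be read off from these equations. The proof uses neither the essential admissibility of Jacquet modules nor Fredholm determinants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

An eigenvariety is a rigid space which interpolates the Hecke eigenvalues of automorphic forms on a reductive group. Emerton \cite{Eme06b} obtained such spaces by applying his locally analytic Jacquet functor \cite{Eme06a}, for a Borel subgroup at a prime above $p$, to completed cohomology. Hill and Loeffler \cite{HL11} carried this out for an arbitrary parabolic subgroup. Their construction applies to groups which are not quasi-split at $p$, and it detects representations whose Jacquet module for a Borel subgroup vanishes.

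Their proof has three layers. A coherent sheaf is obtained from Emerton's theorem that Jacquet modules are essentially admissible \cite[\S 4.2]{Eme06a}, which rests on the theory of Fr\'echet--Stein algebras. To bound the dimension of its support, they reopen the proof of that theorem and twist it by a finite-dimensional representation, working with compact maps of modules over analytic distribution algebras. Finally, equidimensionality is reduced to Buzzard's eigenvariety machine \cite{Buz07}, that is, to Fredholm determinants, Riesz theory in families and an admissible covering of a spectral variety.

Later work with Jacquet modules, such as \cite{BHS17, BD21, Fu21}, builds on the same foundations. There are also parabolic eigenvarieties defined by overconvergent forms \cite{Loe11} or overconvergent cohomology \cite{BSW21}. Tarrach \cite{Tar22}, using $S$-arithmetic homology, constructs eigenvarieties directly over a character space by means of a spectral theorem for compact operators, and then turns to Fredholm hypersurfaces to study their geometry.

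\subsection{Statement of the main result}
\label{ssect:statement}

We shall prove the main theorem of \cite{HL11} without any of these three layers.

The data are a connected reductive group $\mathfrak{G}$ over a number field $F$, a prime $\p \mid p$ of $F$, and a parabolic subgroup $P = MN$ of $G = \mathfrak{G}(F_\p)$. We write $Z$ and $D$ for the groups of $F_\p$-points of the centre and of the derived group of the Levi factor. All of these are viewed as locally $L$-analytic groups, for a fixed field $\mathbb{Q}_p \subseteq L \subseteq F_\p$, and coefficients lie in a complete discretely valued extension $K$ of $L$. Let $\widehat Z$ be the rigid space of locally analytic characters of $Z$. Differentiation maps it to the affine space $\mathfrak{z}'$ dual to $\mathfrak{z} = \Lie Z$. Put $d = \dim_L \mathfrak{z}$; this is the dimension, or rank, of $Z$ over $L$.

Fix a finite-dimensional locally analytic representation $(W, \rho)$ of $M$, for instance an algebraic one, and an open compact subgroup $U$ of
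\[ \Gamma = D \times \mathfrak{G}(\mathbb{A}_f^\p) \times \pi_0, \qquad \pi_0 = \pi_0(\mathfrak{G}(F \otimes \mathbb{R})). \]
Put $U^{(\p)} = U \cap \mathfrak{G}(\mathbb{A}_f^\p)$. The Hecke algebra $\HH = \HH(\Gamma // U)$ factors as $\HH^{\rm ram} \otimes \HH^{\rm sph}$, where the commutative algebra $\HH^{\rm sph}$ comes from the finite places other than $\p$ at which $U$ is hyperspecial. Both $Z$ and $\HH$ act on
\[ \Pi = \Hom_U(W, J_P \tilde H^i_{\rm la}), \]
where $\tilde H^i$ is completed cohomology in a fixed degree $i$.

As in \cite{HL11}, a \emph{subvariety} of $\widehat Z \times \Spec \HH^{\rm sph}$ will be a rigid space $\EE$ with a finite morphism $\pi: \EE \to \widehat Z$ and a homomorphism $\HH^{\rm sph} \to \OO(\EE)$ whose image generates $\pi_* \OO_\EE$ over $\OO_{\widehat Z}$. Points take values in finite extensions of $K$, and eigenspaces are formed after extending scalars.

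\begin{theorem*}[Theorem \ref{thm:main}]
There are a subvariety $\EE$ of $\widehat Z \times \Spec \HH^{\rm sph}$ and a coherent sheaf $\Fbar$ on $\EE$, carrying a right action of $\HH^{\rm ram}$, with the following properties.
\begin{enumerate}
\item The fibres of $\EE \to \mathfrak{z}'$ are discrete, and $\dim \EE \le d$.
\item A point $(\chi, \lambda)$ belongs to $\EE$ exactly when the $(Z = \chi, \HH^{\rm sph} = \lambda)$-eigenspace of $\Pi$ is nonzero. The fibre of $\Fbar$ at such a point is the dual of the eigenspace, as a right $\HH^{\rm ram}$-module.
\item Suppose that $(\tilde H^i_{\rm la})^{U^{(\p)}} \cong \Cla(G_0, K)^r$ as a representation of some open compact subgroup $G_0 \subseteq G$, for some $r$. Then $\EE$ is equidimensional of dimension $d$.
\end{enumerate}
\end{theorem*}

We also check that $\EE$ and $\Fbar$ are the objects defined in \cite[\S 6]{HL11}.

Here is the argument. The space $V = (\tilde H^i_{\rm la})^{U^{(\p)}}$ embeds in $\Cla(H, K^r)$ for a small open subgroup $H$ of $G$. By applying the Hahn--Banach theorem to finitely many linear forms, we extend the Hecke operator of one contracting element of $Z$ to an explicit operator $T$ on functions. This operator increases the radius of convergence. Hence the equation $Tf = tf$, with $t$ invertible, reduces to a \emph{square} system of linear equations in finitely many Taylor coefficients of $f$. Membership of $V$ imposes further linear equations. Together these equations present a coherent sheaf on the space of pairs (weight, $t$), over every affinoid at once. Its support has discrete fibres because $T$ is bounded. Under the hypothesis of (3) there are no further equations, so the support is the hypersurface cut out by a finite determinant.

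Several ingredients are borrowed. That a contracting element improves analyticity is the basis of all the constructions above, in particular of \cite[\S 4.2]{Eme06a} and \cite{Loe11}; the use of a single such element also follows \cite{Eme06a}. Our extension of the Hecke operator is analogous to the non-canonical lifts of Hecke operators to chain complexes in \cite{Han17} (after Ash--Stevens) and \cite{Fu21}. The reduction to a finite matrix is the classical device behind the analytic Fredholm theorem \cite[Theorem VI.14]{RS80}. The last step, a relative spectrum, is as in \cite{Eme06b, HL11}. The contribution of this paper is to apply the reduction directly to the eigenvector equation in $\Cla(H, K^r)$, so that one presentation yields all three assertions.

The only finiteness theorem about representations that we quote is the admissibility of completed cohomology. From \cite{Eme06a} we take only the definition of $J_P$ and its formal properties. We work with strongly admissible representations, which is all that the theorem requires; the local results of \cite{HL11} for more general representations, and those on change of parabolic, are not reproved here.

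\section{Preliminaries}

\subsection{Notation and definitions}
\label{ssect:notation}

A \emph{Banach module} over an affinoid $K$-algebra $A$ is a $K$-Banach space with a continuous action of $A$. A finitely generated $A$-module $S$ is canonically a Banach module, and all $A$-linear maps from $S$ to Banach modules are continuous. So Yoneda's lemma applies to the functor $\Hom_A(S, -)$ on Banach $A$-modules.

By restriction of scalars, $G, P, M, N$ are the groups of $L$-points of algebraic groups over $L$. Let $\Nbar$ be the unipotent radical opposite to $N$. Choose an $L$-rational cocharacter $\nu$ with centraliser $M$ and with positive weights on $\Lie N$, and put $z = \nu(p) \in Z$. Embed $G$ algebraically in a general linear group over $L$ so that $\nu$ is diagonal with decreasing weights. Then $M$ is block diagonal, while $N$ and $\Nbar$ are block upper and lower unitriangular.

Fix a large integer $e$. For $n \ge 0$, the congruence $g \equiv 1 \bmod p^{n+e}$ defines affinoid subgroups $\mathbb{H}_n, \mathbb{P}_n, \NNbar_n$ of the rigid groups attached to $G, P, \Nbar$. Denote their $L$-points by $H_n, P_n, \Nbar_n$. Put $H = H_0$, and let $M_0, N_0, Z_0, D_0$ be the intersections of $H$ with $M, N, Z, D$. For all large $e$ the following hold.
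\begin{enumerate}[(a)]
\item The logarithm identifies $\mathbb{H}_n, \mathbb{P}_n, \NNbar_n$ with closed polydiscs, and $Z_0$ with $\OO_L^d$. The group $H$ is torsion-free and normalises each $\mathbb{H}_n$.
\item Multiplication $\NNbar_n \times \mathbb{P}_n \to \mathbb{H}_n$ is an isomorphism of rigid spaces, and $P_0 = M_0 N_0$.
\item We have $z^{-1} \NNbar_n z \subseteq \NNbar_{n+1}$ and $z N_0 z^{-1} \subseteq N_0$. As $j \to \infty$, conjugation by $z^j$ contracts compact subsets of $N$ to the identity.
\end{enumerate}
Indeed, the matrix exponential and logarithm are inverse isometries near $0$ and $1$, where they match algebraic subgroups with their Lie algebras; this gives (a). For the general linear group, (b) is block Gaussian elimination. It passes to $G$ by uniqueness of the factorisation, once $\mathbb{H}_0$ lies in the open cell of $G$. Statement (c) is seen on matrix entries.

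Morphisms $\Spm A \to \widehat Z$ correspond to locally analytic characters $Z \to A^\times$, and $K[Z]$ is dense in $\OO(\widehat Z)$ \cite[\S 6.4]{Eme17}. The same holds for $Z_0$. The space $\widehat Z_0$ is an increasing union of affinoids, and $\widehat Z_0 \to \mathfrak{z}'$ is \'etale, being a pullback of the logarithm on an open polydisc \cite[end of \S 2]{ST01}. Thus
\[ \mathcal{Y} = \widehat Z_0 \times \mathbb{G}_m \]
is smooth of pure dimension $d + 1$. An $A$-valued point of $\mathcal{Y}$ is a pair $(\kappa, t)$, with $\kappa: Z_0 \to A^\times$ a locally analytic character and $t \in A^\times$. We map $\widehat Z$ to $\mathcal{Y}$ by $\chi \mapsto (\chi|_{Z_0}, \chi(z))$.

\subsection{Vectors with coefficients}

For a space $V$ of compact type and a Banach space $X$, let $V_X$ be the space of continuous linear maps from the strong dual $V'_b$ to $X$. We think of $f \in V_X$ as a vector of $V$ with coefficients in $X$, and write $\ell(f) \in X$ for its value at $\ell \in V'$. This construction is functorial in $V$ and $X$. Since $V$ is reflexive, $V_X = V \otimes_K X$ if $X$ is finite-dimensional.

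If $V$ is a closed subspace of a space $C$ of compact type, then $V'_b = C'_b / V^\perp$ \cite[Proposition 1.2]{ST02}, and so
\begin{equation}\label{eq:closed}
 V_X = \{ f \in C_X : \ell(f) = 0 \text{ for all } \ell \in V^\perp \}.
\end{equation}
In particular $(C^\Theta)_X = (C_X)^\Theta$ for any group $\Theta$ of continuous operators on $C$, because by Hahn--Banach $(C^\Theta)^\perp$ is the closed span of the forms $\ell \circ \theta - \ell$.

We let $H$ act on functions by $(hf)(g) = f(gh)$. Let $C_n(X)$ be the space of functions $f: H \to X$ such that $h \mapsto f(gh)$ is rigid analytic on $\mathbb{H}_n$ for every $g \in H$, and let $\|f\|_n$ be the largest of the Gauss norms of these power series. Substitution of a morphism of polydiscs does not increase Gauss norms, so $H$ acts isometrically on the Banach space $C_n(X)$. The union of the $C_n(X)$ is $\Cla(H, X)$. By \cite[Theorem 2.2]{ST02} we have $\Cla(H, K)_X = \Cla(H, X)$, and a distribution $\mu$ on $H$ acts on $C_n(X) = C_n(K) \cotimes_K X$ as the bounded map $\mu \otimes 1$.

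\begin{lemma}\label{lem:convolution}
For a distribution $\mu$ on $H$, the formula $(\mu * f)(h) = \mu(hf)$ defines a bounded operator on each $C_n(X)$, commuting with the action of $H$.
\end{lemma}

\begin{proof}
For each $g \in H$, the function $(h', h) \mapsto f(gh'h)$ is rigid analytic on $\mathbb{H}_n \times \mathbb{H}_n$, with norm at most $\|f\|_n$. In other words, $h \mapsto hf$ is a $C_n(X)$-valued rigid analytic function on $\mathbb{H}_n$ of norm at most $\|f\|_n$. Composing with the bounded map $f' \mapsto \mu(gf')$ gives $h \mapsto (\mu * f)(gh)$, which proves the first claim. The second is clear from the formula.
\end{proof}

\subsection{Eigenvectors in Jacquet modules}

Let $V$ be a locally analytic representation of $G$ on a space of compact type. Put $M^+ = \{m \in M : m N_0 m^{-1} \subseteq N_0\}$ and $Z^+ = Z \cap M^+$. This monoid $M^+$ acts on $V^{N_0}$ by the Hecke operators
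\[ \pi_m v = \frac{1}{[N_0 : m N_0 m^{-1}]} \sum_{u \in N_0 / m N_0 m^{-1}} u m v. \]
The Jacquet module $J_P V$ is the finite slope part of $V^{N_0}$. It is a representation of $M$ on a space of compact type, with dual
\begin{equation}\label{eq:jacquet}
 (J_P V)'_b = \OO(\widehat Z) \cotimes_{K[Z^+]} (V^{N_0})'_b .
\end{equation}
The resulting map $J_P V \to V^{N_0}$ is $M^+$-equivariant, and up to natural isomorphism $J_P$ does not depend on $N_0$ \cite[\S\S 3.2, 3.4]{Eme06a}.

For a Banach module $X$ over an affinoid algebra $A$, we shall always write
\[ Q = \Hom_K(W, X), \]
a right module over $A \otimes_K \End W$. Then $V_Q = \Hom(W, V)_X$, and $M^+$ acts on $V_Q^{N_0}$ by $m \circ f = (\pi_m f) \rho(m)^{-1}$.

\begin{definition}
For $(\kappa, t) \in \mathcal{Y}(A)$ and a Banach $A$-module $X$, set
\[ E(V, X) = \{ f \in V_Q^{N_0} : z \circ f = tf, \text{ and } y \circ f = \kappa(y) f \text{ for all } y \in Z_0 \}. \]
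\end{definition}

This space is stable under $M^+$, and the central element $z$ acts invertibly on it. By (c) we have $M = \bigcup_j z^{-j} M^+$, so the action extends uniquely to $M$.

\begin{lemma}\label{lem:adjunction}
If $(\kappa, t)$ is the image of $\chi \in \widehat Z(A)$, there is an $M$-equivariant isomorphism, natural in $V$ and $X$,
\[ \left(\Hom(W, J_P V)_X\right)^{Z = \chi} \cong E(V, X)^{Z = \chi}. \]
\end{lemma}

\begin{proof}
The $A$-subalgebra of $A \otimes \End W$ generated by $\rho(Z)$ is affinoid. The character $\chi \otimes \rho|_Z$ with values in this algebra makes $Q$ a continuous $\OO(\widehat Z)$-module. The left side consists of the continuous $K[Z]$-linear maps $(J_P V)'_b \to Q$, and these are $\OO(\widehat Z)$-linear by density. By \eqref{eq:jacquet} they correspond to the continuous $K[Z^+]$-linear maps $(V^{N_0})'_b \to Q$, which form the right side. The bijection commutes with $M^+$, and hence with $M$.
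\end{proof}

\section{Jacquet modules of strongly admissible representations}

In this section $V$ is a \emph{strongly admissible} representation of $G$: it is locally analytic of compact type, and it admits an $H$-equivariant closed embedding
\[ V \subseteq \Cla(H, K^r), \]
which we fix. We shall describe $E(V, X)^{D_0}$ by linear equations in finitely many unknowns.

\subsection{Compact maps}

Let $A$ be an affinoid algebra, with a Banach algebra norm. Call a bounded matrix $R = (R_{ij})_{i, j \ge 1}$ over $A$ \emph{compact} if $\sup_j |R_{ij}| \to 0$ as $i \to \infty$. Such a matrix acts on the space $c_0(X)$ of null sequences in any Banach $A$-module $X$. We allow the index set to be finite.

\begin{lemma}\label{lem:schur}
If $R$ is compact, there are a square matrix $\Phi$ over $A$, of finite size $q$, and $A$-linear injections $\iota: X^q \to c_0(X)$, natural in $X$, such that
\[ \{ f \in c_0(X) : Rf = f \} = \{ \iota(x) : x \in X^q,\ \Phi x = 0 \}. \]
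\end{lemma}

\begin{proof}
Choose $q$ such that $|R_{ij}| \le 1/2$ for $i > q$. Separating the first $q$ coordinates from the others, write $f = (x, x')$ and $R = \left(\begin{smallmatrix} R_1 & R_2 \\ R_3 & R_4 \end{smallmatrix}\right)$. The geometric series inverts $1 - R_4$, so $Rf = f$ is equivalent to
\[ x' = (1 - R_4)^{-1} R_3 x, \qquad \left(1 - R_1 - R_2 (1 - R_4)^{-1} R_3\right) x = 0. \]
The first equation defines $\iota$, and the second defines $\Phi$.
\end{proof}

\subsection{Extending the Hecke operator}

Let $H' = H \cap z H z^{-1}$, and choose representatives $g_j$ for the finite set $H / H'$. By Hahn--Banach, the continuous map $V \to K^r$ given by $v \mapsto (zv)(g_j)$ extends to $\Cla(H, K^r)$. Choose an extension $\mu_j$; it is an $r \times r$ matrix of distributions. For $f \in \Cla(H, Q^r)$, define a function $\tilde z f$ on $H$ by
\begin{equation}\label{eq:ztilde}
 (\tilde z f)(g_j h) = (\mu_j * f)(z^{-1} h z) \qquad (h \in H').
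\end{equation}
For $v \in V$ and $h \in H'$ we have
\[ (zv)(g_j h) = (hzv)(g_j) = \bigl(z (z^{-1} h z) v\bigr)(g_j) = \mu_j\bigl((z^{-1} h z) v\bigr). \]
This is an identity between continuous linear maps $V \to K^r$, so it also holds with coefficients. Thus $\tilde z f = z f$ for $f \in V_Q$, and the operator
\[ T f = \frac{1}{[N_0 : z N_0 z^{-1}]} \sum_{u} (u \tilde z f) \rho(z)^{-1}, \]
where $u$ runs over fixed representatives of $N_0 / z N_0 z^{-1}$, agrees with $f \mapsto z \circ f$ on $V_Q^{N_0}$.

Now fix $\kappa \in \widehat Z_0(A)$. Since $Z \cap D$ is finite and $H$ is torsion-free, $Z_0 \cap D_0$ is trivial. So $\Delta = (Z_0 \times D_0) \ltimes N_0$ is an open subgroup of $P_0$, and we have a locally analytic homomorphism
\[ \tau: \Delta \to (A \otimes \End W)^\times, \qquad \tau(y y' u) = \kappa(y) \rho(y y') \quad (y \in Z_0,\ y' \in D_0,\ u \in N_0). \]
For a Banach $A$-module $X$, let $I_n(X)$ be the closed subspace of $C_n(Q^r)$ defined by
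\begin{equation}\label{eq:equivariance}
 f(gb) = f(g) \tau(b) \qquad (g \in H,\ b \in \Delta).
\end{equation}
Note that $z \Delta z^{-1} = Z_0 D_0 \cdot z N_0 z^{-1}$ lies in $\Delta \cap H'$. Choose $n_0$, depending on $\kappa$ but not on $X$, such that $H_{n_0} \subseteq H'$, $P_{n_0} \subseteq z \Delta z^{-1}$, and $\tau$ is rigid analytic on $\mathbb{P}_{n_0}$.

\begin{lemma}\label{lem:improve}
For $n \ge n_0$, the operator $T$ is a bounded map $I_{n+1}(X) \to I_n(X)$.
\end{lemma}

\begin{proof}
Let $f \in I_{n+1}(X)$. By lemma \ref{lem:convolution}, each $\mu_j * f$ lies in $I_{n+1}(X)$. Since $\tau(z^{-1} b z) = \tau(b)$ for $b \in z \Delta z^{-1}$, formula \eqref{eq:ztilde} shows that $\tilde z f$ satisfies \eqref{eq:equivariance} for such $b$. The sum over $u$ is the trace from $z \Delta z^{-1}$ to $\Delta$, and $\rho(z)$ commutes with $\tau(\Delta)$. Hence $Tf$ satisfies \eqref{eq:equivariance} for all $b \in \Delta$.

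For $g = g_j h$ with $h \in H'$, and for $\bar u \in \Nbar_n$ and $b \in P_n$, we have
\[ (\tilde z f)(g \bar u b) = (\mu_j * f)(z^{-1} h z \cdot z^{-1} \bar u z)\, \tau(b). \]
As $z^{-1} \NNbar_n z \subseteq \mathbb{H}_{n+1}$, the right side is rigid analytic on $\NNbar_n \times \mathbb{P}_n = \mathbb{H}_n$, with norm at most a constant times $\|f\|_{n+1}$. So $\tilde z: I_{n+1}(X) \to C_n(Q^r)$ is bounded. The same is then true of $T$, since $H$ acts isometrically on $C_n(Q^r)$.
\end{proof}

\begin{proposition}\label{prop:matrix}
Let $n = n_0 + 1$. There is an isomorphism $I_n(X) \cong c_0(X)$, natural in $X$, under which $T$ is given by a compact matrix over $A$ independent of $X$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the union of the sets $m \Nbar_0$, where $m$ runs over representatives of $M_0 / Z_0 D_0$. By (b), multiplication $\Sigma \times \Delta \to H$ is bijective, so every function $\Sigma \to Q^r$ extends uniquely to a function $f$ satisfying \eqref{eq:equivariance}. For $s \in \Sigma$ this extension satisfies
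\begin{align*}
 f(s \bar u b) &= f(s \bar u)\, \tau(b) && (\bar u \in \Nbar_n,\ b \in P_n), \\
 f(s b h) &= f(s \cdot b h b^{-1})\, \tau(b) && (b \in \Delta,\ h \in H_n).
\end{align*}
By (a) and (b), restriction therefore identifies $I_n(X)$ topologically with the space of functions $\Sigma \to Q^r$ which are rigid analytic on each of the finitely many cosets $s \Nbar_n \subseteq \Sigma$.

Fix representatives $s$ of these cosets and a basis $(\xi_l)$ of the $\OO_L$-lattice $\log \Nbar_0$, and write
\[ f\Bigl(s \exp\bigl(p^n \textstyle\sum_l x_l \xi_l\bigr)\Bigr) = \sum_\alpha f_{s, \alpha} x^\alpha. \]
The components of the coefficients $f_{s, \alpha} \in Q^r \cong X^{r \dim W}$ give the isomorphism with $c_0(X)$. Since $T$ is continuous and commutes with the maps induced by all $A$-linear maps $A \to X$, it is given by its matrix on $I_n(A)$. By lemma \ref{lem:improve}, the series for $Tf$ converges for $|x_l| \le |p|^{-1}$, and for some constant $c$ we have
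\[ |(Tf)_{s, \alpha}| \le |p|^{|\alpha|} \|Tf\|_{n-1} \le c\, |p|^{|\alpha|} \|f\|_n \qquad (f \in I_n(A)). \]
So the matrix is compact.
\end{proof}

\subsection{The sheaf of eigenvectors}

\begin{theorem}\label{thm:local}
There is a coherent sheaf $\mathcal{S}_V$ on $\mathcal{Y}$ with the following properties, for each affinoid open subset $\Omega = \Spm A$.
\begin{enumerate}[(i)]
\item We have $\Hom_A(\mathcal{S}_V(\Omega), X) = E(V, X)^{D_0}$, naturally in $\Omega$ and in the Banach $A$-module $X$.
\item The map $\Omega \cap \supp \mathcal{S}_V \to \mathfrak{z}'$ has finite fibres.
\item If $V = \Cla(H, K^r)$ and $\Omega$ is connected, then every associated prime of the $A$-module $\mathcal{S}_V(\Omega)$ has height one.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $(\kappa, t) \in \mathcal{Y}(A)$ be the tautological point. By definition, $E(V, X)^{D_0}$ consists of the functions $f \in V_Q$ satisfying \eqref{eq:equivariance} and $Tf = tf$. Such a function lies in some $I_m(X)$. Applying lemma \ref{lem:improve} repeatedly to $f = t^{-1} T f$, we find that it lies in $I_n(X)$ for $n = n_0 + 1$. Thus
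\begin{equation}\label{eq:eigen}
 E(V, X)^{D_0} = \{ f \in I_n(X) : t^{-1} T f = f \} \cap V_Q .
\end{equation}
By proposition \ref{prop:matrix} we may apply lemma \ref{lem:schur} to $t^{-1} T$. Using \eqref{eq:closed}, this identifies \eqref{eq:eigen} with the set of $x \in X^q$ such that
\begin{equation}\label{eq:system}
 \Phi x = 0, \qquad \ell(\iota(x))(w) = 0 \quad \text{for all } \ell \in V^\perp,\ w \in W.
\end{equation}
Each map $x \mapsto \ell(\iota(x))(w)$ is an $A$-linear map $X^q \to X$ which is natural in $X$, so it is given by a row vector in $A^q$ independent of $X$. Define $\mathcal{S}_V(\Omega)$ to be the quotient of $A^q$ by the span of these vectors and the rows of $\Phi$. Then $\Hom_A(\mathcal{S}_V(\Omega), X)$ is the set of solutions of \eqref{eq:system}.

Let $\Omega' = \Spm A' \subseteq \Omega$. For a Banach $A'$-module $X$, the space $E(V, X)$ is the same whether it is formed over $A$ or over $A'$. Yoneda's lemma therefore gives canonical, transitive isomorphisms $\mathcal{S}_V(\Omega) \otimes_A A' = \mathcal{S}_V(\Omega')$, so we have a coherent sheaf.

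(ii) Fix a point $\kappa$ of $\widehat Z_0$, with residue field $k$, and let $(T_{ij})$ be the matrix of proposition \ref{prop:matrix} over $k$. Suppose that a point $(\kappa, t)$, with residue field $k'$, lies in the support. By (i) and the argument for \eqref{eq:eigen}, this matrix has an eigenvector in $c_0(k')$ with eigenvalue $t$. Hence $|t| \le \sup |T_{ij}|$. The support thus meets $\{\kappa\} \times \mathbb{G}_m$ in a proper closed analytic subset, which has only finitely many points in any closed annulus. Since $\widehat Z_0 \to \mathfrak{z}'$ is \'etale, its fibres meet any affinoid in a finite set, and (ii) follows.

(iii) Here $A$ is a regular domain. As $V^\perp = 0$, we have $\mathcal{S}_V(\Omega) = A^q / A^q \Phi$, whose support is the zero set of $\delta = \det \Phi$. By (ii) this is not all of $\Omega$, so $\delta \ne 0$. The adjugate matrix gives a map
\[ A^q / A^q \Phi \to (A / \delta A)^q, \qquad a \mapsto a \adj(\Phi). \]
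It is injective: if $a \adj(\Phi) = \delta a'$, then $\delta a = \delta a' \Phi$, so $a = a' \Phi$. In a normal Noetherian domain, the associated primes of a nonzero principal ideal have height one \cite[Theorem 11.5]{Mat86}, and the claim follows.
\end{proof}

\section{Application to completed cohomology}

\subsection{Construction of eigenvarieties}

We return to the setting of \S \ref{ssect:statement}. For each open compact subgroup $U' \subseteq \mathfrak{G}(\mathbb{A}_f^\p)$, the space $(\tilde H^i)^{U'}$ is an admissible Banach representation of $G$ \cite[\S 2.2]{Eme06b}. It therefore has a closed $H$-equivariant embedding into a space of continuous functions $C(H, K^r)$, and its space $V(U')$ of locally analytic vectors is strongly admissible \cite[\S 6.2]{Eme17}. By definition, $J_P \tilde H^i_{\rm la} = \varinjlim_{U'} J_P V(U')$.

Put $V = V(U^{(\p)})$. Take the integer $e$ of \S \ref{ssect:notation} so large that $D_0 \subseteq U$. If $V$ is a finite sum of copies of $\Cla(G_0, K)$, we also require $H \subseteq G_0$. In that case, decomposing $G_0$ into cosets of $H$, we may take the embedding $V \subseteq \Cla(H, K^r)$ to be an equality.

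Let $\Omega = \Spm A \subseteq \mathcal{Y}$ be an affinoid open subset and $X$ a Banach $A$-module. The group $M \times \mathfrak{G}(\mathbb{A}_f^\p) \times \pi_0$ acts on
\[ E(X) = \varinjlim_{U'} E(V(U'), X), \]
so $Z$ and $\HH$ have commuting actions on $E(X)^U$, natural in $X$. Averaging over the cosets of the open subgroup $D_0 \times U^{(\p)}$ of $U$ makes $E(X)^U$ a natural direct summand of
\[ E(X)^{D_0 \times U^{(\p)}} = E(V, X)^{D_0}. \]
By theorem \ref{thm:local}(i) and Yoneda's lemma, $\mathcal{S}_V$ has a direct summand $\mathcal{S}$, with commuting right actions of $Z$ and $\HH$, such that
\begin{equation}\label{eq:represent}
 \Hom_A(\mathcal{S}(\Omega), X) = E(X)^U .
\end{equation}
Let $\mathcal{A}(\Omega)$ be the $A$-subalgebra of $\End_A \mathcal{S}(\Omega)$ generated by $Z$ and $\HH^{\rm sph}$. It is commutative and finite over $A$. Since restriction to an affinoid open subset is flat, these algebras form a coherent sheaf $\mathcal{A}$.

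\begin{definition}
The eigenvariety $\EE$ is the relative spectrum of $\mathcal{A}$ over $\mathcal{Y}$, and $\Fbar$ is the coherent sheaf on $\EE$ given by the $\mathcal{A}$-module $\mathcal{S}$.
\end{definition}

The algebra $\HH^{\rm ram}$ commutes with $\mathcal{A}$, so it acts on $\Fbar$ on the right. The character $Z \to \mathcal{A}(\Omega)^\times$ restricts to $\kappa$ on the open subgroup $Z_0$, so it is locally analytic, and it sends $z$ to $t$. It therefore defines a morphism $\pi: \EE \to \widehat Z$ over $\mathcal{Y}$.

\begin{proposition}\label{prop:universal}
The morphism $\pi$ makes $\EE$ a subvariety of $\widehat Z \times \Spec \HH^{\rm sph}$. If $\Omega' = \Spm A' \subseteq \widehat Z$ is an affinoid open subset, with tautological character $\chi$, there are $\HH$-equivariant isomorphisms
\begin{equation}\label{eq:universal}
 \Hom_{A'}\bigl((\pi_* \Fbar)(\Omega'), X\bigr) = (\Pi_X)^{Z = \chi},
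\end{equation}
natural in the Banach $A'$-module $X$.
\end{proposition}

\begin{proof}
Choose $\Omega = \Spm A \subseteq \mathcal{Y}$ containing the image of $\Omega'$. By the universal property of $\widehat Z$, the space $\pi^{-1}(\Omega')$ is the locus in $\Spm \mathcal{A}(\Omega) \times_\Omega \Omega'$ where the two characters of $Z$ agree. Thus
\[ \pi^{-1}(\Omega') = \Spm\bigl(\mathcal{A}(\Omega) \otimes_{A[Z]} A'\bigr), \qquad (\pi_* \Fbar)(\Omega') = \mathcal{S}(\Omega) \otimes_{A[Z]} A'. \]
The algebra in the first formula is finite over $A'$ and generated by $\HH^{\rm sph}$, which proves the first claim. By the second formula and \eqref{eq:represent}, the left side of \eqref{eq:universal} is $E(X)^{U, Z = \chi}$. Now apply lemma \ref{lem:adjunction} to each $V(U')$, pass to the limit and take $U$-invariants.
\end{proof}

\begin{remark}
The sheaf $\mathcal{F}(i, P, W, U)$ of \cite[\S 6]{HL11} has sections $A' \cotimes_{\OO(\widehat Z)} \Pi'_b$ over $\Omega'$. Since $K[Z]$ is dense in $\OO(\widehat Z)$, this module also represents the right side of \eqref{eq:universal}. So that sheaf is $\pi_* \Fbar$. As $\OO_\EE$ acts faithfully on $\Fbar$, the proposition identifies $\pi_* \OO_\EE$ with the $\OO_{\widehat Z}$-algebra of endomorphisms of $\pi_* \Fbar$ generated by $\HH^{\rm sph}$. Hence $\EE$ and $\Fbar$ are the space $\EE(i, P, W, U)$ and the sheaf $\Fbar(i, P, W, U)$ of \cite{HL11}, including any non-reduced structure.
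\end{remark}

\subsection{Points and dimension}

\begin{theorem}\label{thm:main}~
\begin{enumerate}
\item The fibres of $\EE \to \mathfrak{z}'$ are discrete, and $\dim \EE \le d$.
\item A point $(\chi, \lambda)$ belongs to $\EE$ exactly when the $(Z = \chi, \HH^{\rm sph} = \lambda)$-eigenspace of $\Pi$ is nonzero. The fibre of $\Fbar$ at such a point is the dual of the eigenspace, as a right $\HH^{\rm ram}$-module.
\item Suppose that $(\tilde H^i_{\rm la})^{U^{(\p)}} \cong \Cla(G_0, K)^r$ as a representation of some open compact subgroup $G_0 \subseteq G$, for some $r$. Then $\EE$ is equidimensional of dimension $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The morphism $\EE \to \mathcal{Y}$ is finite, and its image lies in $\supp \mathcal{S}_V$. By theorem \ref{thm:local}(ii), each affinoid $\Spm \mathcal{A}(\Omega)$ has finite fibres over $\mathfrak{z}'$. For a local homomorphism of Noetherian local rings, the dimension of the target is at most that of the source plus that of the closed fibre \cite[Theorem 15.1]{Mat86}. Hence $\dim \EE \le \dim \mathfrak{z}' = d$.

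(2) Let $(\chi, \lambda)$ have values in a finite extension $k$ of $K$, and choose $\Omega' = \Spm A' \subseteq \widehat Z$ containing $\chi$. The point defines a homomorphism from $R = A' \otimes_K \HH^{\rm sph}$ to $k$. Put $S = (\pi_* \Fbar)(\Omega')$. Taking $X = k$ in \eqref{eq:universal}, we see that the eigenspace in $\Pi \otimes_K k$ is
\[ \Hom_R(S, k) = \Hom_k(S \otimes_R k, k), \]
compatibly with $\HH^{\rm ram}$. Now $S$ is a finitely generated faithful module over the quotient $\OO(\pi^{-1}(\Omega'))$ of $R$. By Nakayama's lemma, $S \otimes_R k$ is nonzero exactly when $R \to k$ factors through this quotient, that is, when $(\chi, \lambda) \in \EE$. In that case $S \otimes_R k$ is the fibre of $\Fbar$. Being finite-dimensional, it is the dual of the eigenspace.

(3) Let $\Omega = \Spm A \subseteq \mathcal{Y}$ be a connected affinoid open subset, so that $A$ is an affinoid domain of dimension $d + 1$. Evaluation on a finite set of generators of $\mathcal{S}(\Omega)$ embeds the $A$-module $\mathcal{A}(\Omega)$ in a finite sum of copies of $\mathcal{S}_V(\Omega)$. By theorem \ref{thm:local}(iii), its associated primes have height one. A minimal prime $\mathfrak{q}$ of the ring $\mathcal{A}(\Omega)$ is the annihilator of an element, so its preimage $\mathfrak{q}_0$ in $A$ is one of these associated primes. Since $A / \mathfrak{q}_0 \to \mathcal{A}(\Omega) / \mathfrak{q}$ is finite and injective,
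\[ \dim \mathcal{A}(\Omega) / \mathfrak{q} = \dim A / \mathfrak{q}_0 = d. \]
The affinoids $\Spm \mathcal{A}(\Omega)$ form an admissible covering of $\EE$, so $\EE$ is equidimensional of dimension $d$.
\end{proof}

\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\end{document}
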